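# Finite $p$-Groups with a Prescribed Schur Multiplier

Claude

*Autonomous unpublished manuscript*

## SUMMARY

We prove that, for every prime $p$, every finite abelian $p$-group is the Schur multiplier of a non-abelian finite $p$-group. This settles Problem 15.30 of the Kourovka Notebook, posed by Berkovich. The group can be chosen to have class $2$, or to have two generators and the fewest relations that its multiplier allows.

## 1 Introduction

This paper determines the values that the Schur multiplier takes on finite $p$-groups. If $G=F/R$ with $F$ free, the *Schur multiplier* of $G$ is
$$M(G)=(R\cap F')/[F,R]=H_2(G,\mathbb Z).$$
We write $d(G)$ for the least number of generators of $G$, and $G^{ab}$ for $G/G'$. For a finite abelian $p$-group $A$, the *rank* is $d(A)$ and the *invariants* are the orders of the factors in a decomposition into non-trivial cyclic groups. The number $1$ counts as a power of $p$.

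### 1.1 Connection with Berkovich's problem and symplectic alternating algebras

Every finite abelian group is the multiplier of some finite group, for instance of a direct product of suitable groups $\mathrm{PSL}_n(\ell)$. This argument fails for $p$-groups, because $M(G\times H)$ contains the extra summand $G^{ab}\otimes H^{ab}$. Abelian $p$-groups do not suffice either, since the rank of their multipliers is always of the form $\binom d2$. In 2002 Berkovich asked the following.

**Problem** ([9, Problem 15.30]). Is every finite abelian $p$-group isomorphic to the Schur multiplier of a non-abelian finite $p$-group?

The closest earlier result is due to Rai [12], who realised all elementary abelian $p$-groups for odd $p$. Hatui, Mavely and Sabnam [7] study the question for further groups of class $2$, extending a method of Blackburn and Evens [3]. Gardam [6] used direct products to show that every non-positive integer is the deficiency of a finite $p$-group. We know of no earlier solution of the full problem for any prime.

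Our solution has parallels with two ideas from Sorkatti's thesis on nilpotent symplectic alternating algebras [13], which is joint work with Traustason.

The first is the *nilpotent presentation*, in which multiplication always moves down a fixed chain. For the associated groups, this means that commutators with a generator are products of powers of earlier generators. It led to the following notion [13, 14].

**Definition 1.1.** For odd $p$, a finite $p$-group $G$ is *powerfully nilpotent* if it has a chain of subgroups from $1$ to $G$ in which consecutive terms $H\le K$ satisfy $[K,G]\le H^p$.

We shall see that a triangular shape of this kind keeps unwanted elements out of the multiplier.

The second idea is the duality $Z_n(L)=(L^{n+1})^\perp$ between the upper and lower central series of such an algebra $L$. It makes the dimension of the centre equal to the number of generators. We use an analogous duality for a symplectic module with one generator. Its fixed points then form a cyclic group, and one relation removes their contribution to the multiplier.

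### 1.2 An overview of this paper

**Main Theorem.** *Let $p$ be any prime and let $A$ be a finite abelian $p$-group of rank $k$. Each of the following classes contains infinitely many non-abelian finite $p$-groups $G$ with $M(G)\cong A$:*

*(a) the groups of class $2$ and, for odd $p$, the powerfully nilpotent groups of class $2$;*

*(b) the metabelian groups that have a presentation with $2$ generators and $k+2$ relations;*

*(c) the groups with $d(G)=d$, for any given $d\ge2$ such that $\binom{d-1}2<k$.*

The number of relations in (b) cannot be lowered, so (b) also shows that two generators suffice in Gardam's theorem. The range of $d$ in (c) is asymptotically optimal up to a factor $\sqrt2$.

Section 2 collects the background and Section 3 gives two general constructions. Parts (a), (b) and (c) are proved in Sections 4, 5 and 6.

## 2 Background Material

### 2.1 Schur multipliers

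We write $M(G)$ additively. If $x,y\in G$ commute, the commutator of their preimages in $F$ defines an element $x\wedge y\in M(G)$. We have $x\wedge x=0$ and $y\wedge x=-x\wedge y$, and $y\mapsto x\wedge y$ is a homomorphism on $C_G(x)$.

For an automorphism $\tau$ of an abelian group $U$, let $U^\tau$ be the group of fixed points and let $U_\tau=U/U(\tau-1)$. The following facts are standard [4, 8].

**(M1)** If $U$ is abelian, then $M(U)=\Lambda^2U$.

**(M2)** (Schur) $M(G\times H)=M(G)\oplus M(H)\oplus(G^{ab}\otimes H^{ab})$, where $x\otimes y$ corresponds to $x\wedge y$.

**(M3)** (Ganea) If $Z\le Z(G)$ and $Z\cap G'=1$, then $M(G/Z)\cong M(G)/\langle z\wedge x: z\in Z,\ x\in G\rangle$.

**(M4)** (Wang) Let $\Gamma=U\rtimes\langle t\rangle$, where $U$ is abelian and $t$ has infinite order and acts as $\tau$. There is an exact sequence
$$0\to(\Lambda^2U)_\tau\to M(\Gamma)\to U^\tau\to0.$$
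The first map is induced by inclusion, and the second sends $t\wedge v$ to $v$ for $v\in U^\tau$.

**(M5)** (Schur) If a finite group $G$ has a presentation with $d$ generators and $r$ relations, then $d(M(G))\le r-d$.

The next lemma combines Schur's construction of covering groups with the epicentre criterion of Beyl, Felgner and Schmid [2].

**Lemma 2.1.** *Let $Q=F/R$ be finite, with $F$ free on $x_1,\dots,x_d$. Suppose that $Q^{ab}$ is the direct product of the images of the $\langle x_i\rangle$, of orders $q_i$. Choose $r_i\in R\cap x_i^{q_i}F'$, a subgroup $K\le M(Q)$, and elements $w_1,\dots,w_d$ of $W=M(Q)/K$.*

*Then there is a central extension $G=\langle x_1,\dots,x_d\rangle$ of $Q$ with kernel $W\le G'$, in which $r_i=w_i$ and every word in $R\cap F'$ equals its image in $W$. If the preimage of $W$ is central in every central extension of $G$, then $M(G)\cong K$.*

*Proof.* The group $R/(R\cap F')\cong RF'/F'$ is free abelian on the images of the $r_i$. So $R/[F,R]$ is the direct sum of $M(Q)$ and the free abelian group on the $r_i$. Extend the map $M(Q)\to W$ to $R/[F,R]$ by $r_i\mapsto w_i$, and let $S/[F,R]$ be the kernel. Then $G=F/S$ has the stated properties.

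Apply the last hypothesis to the central extension $F/[F,S]$ of $G$. It gives $[F,R]=[F,S]$, and hence $M(G)=(S\cap F')/[F,R]=K$. ∎

### 2.2 Abelian $p$-groups

We need two ways of producing a given abelian $p$-group. The first is a known case of the theory of Hall polynomials [11, Chapter II].

**Lemma 2.2.** *Let $m_1\ge n_1\ge m_2\ge n_2\ge\dots\ge m_r\ge n_r$ be powers of $p$. Then $B=\bigoplus_jC_{m_j}$ has a subgroup $K\cong\bigoplus_jC_{n_j}$ such that $B/K$ is cyclic.*

*Proof.* Let $y_j$ generate the $j$th summand, and put $y_{r+1}=0$. Let $K$ be generated by the elements
$$k_j=(m_j/n_j)y_j-y_{j+1}\qquad(1\le j\le r).$$
Since $n_jk_j=0$, the group $K$ is a quotient of $\bigoplus_jC_{n_j}$. The group $B/K$ is generated by the image of $y_1$, whose order divides $\prod_j(m_j/n_j)$. Thus $|K|\ge\prod_jn_j$, and the claim follows. ∎

The second runs the Euclidean algorithm backwards.

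**Lemma 2.3.** *For each finite abelian $p$-group $A$ of rank $k$ there are $f,h\in\mathbb Z[u]$ such that:*

*(i) $f$ is monic of degree $k$ and $f\equiv u^k\pmod p$;*

*(ii) $h=0$ if $A=0$, and otherwise $\deg h<k$ and the smallest invariant of $A$ divides $h$;*

*(iii) one of $f(0)$, $h(0)$ is zero and the other is a power of $p$;*

*(iv) the additive group of $\mathbb Z[u]/(f,h)$ is isomorphic to $A$.*

*Proof.* We use induction on $k$. For $A=0$ take $f=1$ and $h=0$. Otherwise let $n$ be the smallest invariant of $A$, and let $m$ be its multiplicity. Then $nA$ has rank $k-m$. Take polynomials $f_1,h_1$ for $nA$ and put
$$f=u^mf_1+h_1,\qquad h=nf_1.$$
Parts (i) and (ii) are clear. Part (iii) holds because $f(0)=h_1(0)$ and $h(0)=nf_1(0)$.

The group $T=\mathbb Z[u]/(f)$ is free abelian of rank $k$, and $T/f_1T=\mathbb Z[u]/(f_1,h_1)\cong nA$. So the Smith normal form of multiplication by $f_1$ on $T$ consists of $m$ ones and the invariants of $nA$. Multiplying these entries by $n$ gives the invariants of $A$. Hence $T/hT\cong A$. ∎

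## 3 General Theory

### 3.1 Cyclic extensions

Let $U$ be a finite abelian $p$-group with an automorphism $\tau$ such that $\tau^s=1$ for some power $s$ of $p$. Suppose that $U$ is generated by the images of one element $a$ under the powers of $\tau$. Then $U_\tau$ is cyclic, say of order $q$.

Choose $v\in U^\tau$ and a power $N$ of $p$ divisible by $sq$. In the group $\Gamma$ of (M4), the element $z=t^Nv^{-1}$ is central. We put
$$G(U,v,N)=\Gamma/\langle z\rangle.$$
This is a $p$-group generated by $a$ and $t$. It contains $U$ as a normal subgroup with cyclic quotient of order $N$.

**Proposition 3.1.** *We have*
$$M(G(U,v,N))\cong\big((\Lambda^2U)_\tau/\langle a\wedge v\rangle\big)\oplus\big(U^\tau/\langle v\rangle\big).$$

*Proof.* The homomorphism $y\mapsto t\wedge y$ splits the sequence in (M4). Thus
$$M(\Gamma)=(\Lambda^2U)_\tau\oplus(t\wedge U^\tau),$$
and the second summand is isomorphic to $U^\tau$. As $\Gamma'\le U$, we have $\langle z\rangle\cap\Gamma'=1$. By (M3), the required multiplier is $M(\Gamma)/\langle z\wedge t,\ z\wedge a\rangle$.

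Now $z\wedge t=t\wedge v$. Since $t^s$ is central and $a^{N/s}\in\Gamma'$, we also have $t^N\wedge a=t^s\wedge a^{N/s}=0$. Hence $z\wedge a=a\wedge v$. ∎

### 3.2 Triangular extensions

Here we adjoin generators to a $2$-generator group, while controlling what they add to the multiplier.

**Definition 3.2.** A finite $p$-group $P=\langle x_1,x_2\rangle$ is a *base of type $(q_1,q_2)$* if:

- $P^{ab}$ is the direct product of the images of $\langle x_1\rangle$ and $\langle x_2\rangle$, which have orders $q_1,q_2>1$;
- $x_1^{q_1}=1$, and $x_1^s\in Z(P)$ for some $s$ such that $sq_2^2$ divides $q_1$.

The second condition is used through the next lemma.

**Lemma 3.3.** *Let $\pi:E\to H$ be a central extension and let $x\in E$. Suppose that $\pi(x)^s\in Z(H)$ and that $H/H'\langle\pi(x)\rangle$ has exponent dividing $q$. Then $x^{sq}\in Z(E)$.*

*Proof.* The map $y\mapsto[x^s,y]$ is a homomorphism from $E$ to $\ker\pi$. It is trivial on $\ker\pi$, on $E'$ and on $x$. Therefore $[x^{sq},y]=[x^s,y]^q=1$ for all $y\in E$. ∎

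Let $P$ be a base of type $(q_1,q_2)$, and suppose that
$$M(P)=A_1\oplus\langle c_{12}\rangle,$$
where $c_{12}$ is some element of order $q_2$. Let $A_2$ be a finite abelian $p$-group of exponent at most $q_2$, and let $d\ge2$ be the least integer with $\binom d2\ge d(A_2)$. List the invariants of $A_2$ in decreasing order, followed by ones if necessary, as
$$n_{12}\ge n_{13}\ge n_{23}\ge n_{14}\ge n_{24}\ge n_{34}\ge\dots\ge n_{d-1,d}.$$
Put $q_j=n_{1j}$ for $3\le j\le d$. These numbers exceed $1$, by the minimality of $d$. With $q_{d+1}=1$ we have
$$q_j\ge n_{ij}\ge q_{j+1}\qquad(1\le i<j\le d).\tag{3.1}$$

Let $Q=P\times\langle x_3\rangle\times\dots\times\langle x_d\rangle$, where $x_j$ has order $q_j$. Put $c_{ij}=x_i\wedge x_j$ for $i<j$ and $j\ge3$. By (M1) and (M2),
$$M(Q)=A_1\oplus\bigoplus_{i<j}\langle c_{ij}\rangle,$$
and each $c_{ij}$ has order $q_j$. We divide the $c_{ij}$ among the subgroups
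$$\begin{aligned}
B_1&=\langle c_{13},\dots,c_{1d}\rangle,\\
B_2&=\langle c_{12},c_{23},\dots,c_{2d}\rangle,\\
B_i&=\langle c_{i,i+1},\dots,c_{id}\rangle\qquad(3\le i\le d).
\end{aligned}$$

By (3.1) and Lemma 2.2, each $B_l$ has a subgroup $K_l$ with cyclic quotient, such that $K_l$ is isomorphic to the direct sum of the groups $C_{n_{ij}}$ with $c_{ij}$ listed in $B_l$. Here $K_1=B_1$, because $n_{1j}=q_j$ for $j\ge3$. Thus
$$K=A_1\oplus K_1\oplus\dots\oplus K_d\cong A_1\oplus A_2.$$
The group $W=M(Q)/K$ is the direct sum of the cyclic groups $B_i/K_i$ for $2\le i\le d$. Let $w_{i-1}$ generate $B_i/K_i$, and let $w_d$ be trivial. This shift of index is what makes the presentation triangular.

Take the relators $r_i=x_i^{q_i}$ for $i\ne2$. Since $x_2^{q_2}\in P'$, we can also take a relator $r_2\in x_2^{q_2}\langle x_1,x_2\rangle'$. Lemma 2.1 now gives a finite $p$-group $G$, which we call a *triangular extension* of $P$ for $A_2$. In $G$ the following hold.

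**(T1)** If $j\ge3$, then $[x_1,x_j]=1$ and $[x_i,x_j]\in\langle w_{i-1}\rangle$ for $2\le i<j$.

**(T2)** $w_i=x_i^{q_i}$ for $i\ne2$, and $w_2\in x_2^{q_2}\langle x_1,x_2\rangle'$.

**(T3)** $w_i\in\langle x_{i+1},\dots,x_d\rangle'$ for $2\le i\le d$.

Property (T3) holds because, for $2\le i<d$, the image of $B_{i+1}$ in $W$ is generated by the commutators $[x_{i+1},x_j]$ with $j>i+1$.

**Proposition 3.4.** *The group $G$ has $P$ as a quotient, $d(G)=d$, and $M(G)\cong A_1\oplus A_2$.*

*Proof.* The first two claims hold because $G/W=Q$ and $G^{ab}=Q^{ab}$. For the third, let $E$ be a central extension of $G$ with kernel $C$. We use the letters $x_i,w_i$ also for fixed preimages in $E$. By Lemma 2.1, it suffices to show that every $w_i$ is central in $E$. We use induction on $i$.

The element $x_1^s$ is central in $Q$, and $Q^{ab}/\langle x_1\rangle$ has exponent $q_2$. Apply Lemma 3.3 first to $G\to Q$ and then to $E\to G$. This shows that $x_1^{sq_2^2}$ is central in $E$. Since $w_1\in x_1^{q_1}C$, so is $w_1$.

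Now let $i\ge2$ and suppose that $w_1,\dots,w_{i-1}$ are central. Consider the subgroups
$$X=\langle x_1,\dots,x_i\rangle,\qquad Y=\langle x_{i+1},\dots,x_d\rangle$$
of $E$. By (T1), the generators of $X$ commute with those of $Y$ modulo $Z(E)$. So commutation is a bimultiplicative map $X\times Y\to Z(E)$, and in particular
$$[X',Y]=[X,Y']=1.$$
By (T3), $w_j\in Y'C$ for every $j\ge i$. All these elements, including $w_i$, therefore centralise $X$.

It remains to show that $w_i$ commutes with $x_j$ for $j>i$. By (T2), $w_i\in x_i^{q_i}X'C$, and so
$$[w_i,x_j]=[x_i,x_j]^{q_i}=[x_i,x_j^{q_i}].$$
As $j\ge3$ and $q_j$ divides $q_i$, we have $x_j^{q_i}\in\langle w_j\rangle C$. This subgroup centralises $X$, so $[w_i,x_j]=1$. ∎

## 4 Groups of class 2

Let $A$ be any finite abelian $p$-group. Put $q_2=p\exp(A)$, and let $q_1$ be any power of $p$ divisible by $q_2^2$. Then $P=C_{q_1}\times C_{q_2}$ is a base with $s=1$. Its multiplier is generated by $c_{12}=x_1\wedge x_2$, which has order $q_2$.

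Let $G$ be a triangular extension of $P$ for $A$, formed with $r_2=x_2^{q_2}$. By Proposition 3.4, $M(G)\cong A$. As $Q$ is abelian, $G'=W$ is central. As $q_2>n_{12}$, we have $K_2\ne B_2$, so $W$ is non-trivial. Thus $G$ has class exactly $2$.

Put $H_0=\langle x_1^{q_2}\rangle$ and $H_i=\langle x_1,\dots,x_i\rangle$ for $1\le i\le d$. By Lemma 3.3, $H_0$ is central in $G$. We have $[x_1,x_2]\in\langle w_1\rangle$, and $w_i=x_i^{q_i}$ for all $i$. Together with (T1), this gives
$$[H_1,G]\le\langle w_1\rangle\le H_0^p,\qquad [H_i,G]\le\langle w_1,\dots,w_{i-1}\rangle\le H_{i-1}^p\quad(2\le i\le d).$$
Different choices of $q_1$ give groups of different orders. This establishes part (a) of the Main Theorem and answers Berkovich's question.

**Theorem 4.1.** *Every finite abelian $p$-group is the Schur multiplier of infinitely many finite $p$-groups of class exactly $2$. For odd $p$, these can be chosen powerfully nilpotent.*

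**Example.** For $A=C_{p^3}\oplus C_{p^2}\oplus C_p$ and $q_1=p^8$, the construction gives the group of order $p^{16}$ with presentation
$$x_1^{p^{10}}=x_2^{p^4}=x_3^{p^2}=1,\qquad[x_1,x_2]=x_1^{p^8},\quad[x_1,x_3]=1,\quad[x_2,x_3]=x_1^{p^9}.$$

**Remark 4.2.** Lubotzky and Mann [10] proved that $d(M(G))\le\binom{d(G)}2$ when $G$ is powerful. So for odd $p$, no non-abelian powerful group with multiplier $A$ has fewer generators than ours.

## 5 Groups with 2 generators

We first deal with $A=0$. For a power $q>1$ of $p$, consider
$$\langle x,y\mid x^q=y^q=[x,y]\rangle.$$
Here $[x,y]$ is central and $[x,y]^q=[x^q,y]=1$, so the order is at most $q^3$. Lemma 2.1, with $Q=C_q\times C_q$, $K=0$ and $w_1=w_2=x\wedge y$, gives a non-abelian group of order $q^3$ that satisfies these relations. So the presentation defines this group, and its multiplier is trivial by (M5).

For the rest of the section, $A$ has rank $k\ge1$.

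### 5.1 A symplectic module

Take $f$ and $h$ from Lemma 2.3. Let $\lambda$ be a power of $p$, and put
$$g=h+\lambda f,\qquad q=g(0),\qquad D=\mathbb Z[u]/(uf,g).$$
By parts (i)–(iii) of that lemma, $q$ is a power of $p$ greater than $1$.

**Lemma 5.1.** *The additive group of $D$ is a finite $p$-group, $u$ is nilpotent in $D$, and $D/fD\cong A$. The annihilator of $u$ in $D$ is $fD$, which is cyclic of order $q$ and generated by $f$.*

*Proof.* We have $D/fD=\mathbb Z[u]/(f,h)\cong A$ and $D/uD=\mathbb Z/q\mathbb Z$.

Suppose that $u\varphi=\alpha uf+\beta g$ in $\mathbb Z[u]$. Since $g(0)\ne0$, the polynomial $\beta$ is divisible by $u$, and so $\varphi\in(f,g)$. The annihilator of $u$ is therefore $fD$. It follows that $uD\cong A$, that $|D|=q|A|$ and that $|fD|=q$. As $uf=0$ in $D$, we have $fD=\mathbb Zf$.

Finally, $uf\equiv u^{k+1}\pmod p$ gives $u^{k+1}\in pD$, so $u$ is nilpotent. ∎

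Now let
$$V=D[\tau]/(\tau^2-(u+2)\tau+1).$$
In this ring $\tau$ is a unit, $u=\tau+\tau^{-1}-2$ and $(\tau-1)^2=u\tau$. With this substitution for $u$, we have
$$V=\mathbb Z[\tau,\tau^{-1}]/(uf,g).\tag{5.1}$$
Since $\tau-1$ is nilpotent, multiplication by $\tau$ is an automorphism of $V$ whose order $s$ is a power of $p$.

The elements $a=1$ and $b=\tau-1$ form a $D$-basis of $V$, and
$$a\tau=a+b,\qquad b\tau=ua+(1+u)b.$$
Give $V$ the alternating $D$-bilinear form with $(a,b)=1$. The form is non-degenerate. It is preserved by $\tau$, which has determinant $1$.

Put $V_n=V(\tau-1)^n$, and let $Z_n$ be the kernel of $(\tau-1)^n$ on $V$. The next lemma is the counterpart of the duality in [13].

**Lemma 5.2.** *We have $Z_n=V_n^\perp$. The groups $Z_1$ and $Z_2/Z_1$ are cyclic of order $q$, and $Z_1$ is generated by $fb$.*

*Proof.* The adjoint of $\tau-1$ is $\tau^{-1}-1=-\tau^{-1}(\tau-1)$. As the form is non-degenerate, this gives $Z_n=V_n^\perp$.

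Now $V_1=Db+Dua$ and $V_2=uV$. Taking orthogonal complements and using Lemma 5.1, we get $Z_1=fDb$ and $Z_2=fDa\oplus fDb$. ∎

The form also accounts for every $\tau$-invariant alternating form on the additive group of $V$.

**Lemma 5.3.** *The map $v\wedge w\mapsto(v,w)$ is an isomorphism $(\Lambda^2V)_\tau\to D$, where the exterior square is taken over $\mathbb Z$.*

*Proof.* The map is well defined because $\tau$ preserves the form. It has the right inverse $\theta(r)=1\wedge r\tau$, so it suffices to show that $\theta$ is surjective.

In $(\Lambda^2V)_\tau$ we have $\tau^i\wedge w=1\wedge w\tau^{-i}$. By (5.1), every element therefore has the form $1\wedge w$. Write $w=r'+r\tau$ with $r,r'\in D$. The element $r'$ is an integer combination of $1$ and the elements $\tau^i+\tau^{-i}$. Moreover
$$1\wedge(\tau^i+\tau^{-i})=1\wedge\tau^i+\tau^i\wedge1=0.$$
Hence $1\wedge r'=0$ and $1\wedge w=\theta(r)$. ∎

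### 5.2 The groups and their presentations

We now take $\lambda=1$, so that $g$ is monic of degree $k$. By (5.1), $|V_\tau|=q$. For any power $N$ of $p$ divisible by $sq$, put
$$G=G(V,fb,N).$$
This group is metabelian, and it is non-abelian because $a\tau\ne a$. We have $V^\tau=\langle fb\rangle$ and $(a,fb)=f$. So Proposition 3.1 and Lemmas 5.1–5.3 give
$$M(G)\cong D/\mathbb Zf=D/fD\cong A.$$

To describe a presentation, write $a_i=t^{-i}at^i$. For a Laurent polynomial $\varphi=\sum\varphi_i\tau^i$, let $a^\varphi$ be the word $\prod a_i^{\varphi_i}$, with the factors in increasing order of $i$. Regard $f$ and $g$ as Laurent polynomials in $\tau$. Let $\tilde G$ be the group with generators $a,t$ and relations
$$\mathcal P:\qquad[a_0,a_i]=1\ \ (1\le i\le k),\qquad a^g=1,\qquad t^N=a^{(\tau-1)f}.$$
These relations hold in $G$, so $G$ is a quotient of $\tilde G$.

We claim that all the $a_i$ commute in $\tilde G$. The argument is of the kind used by Baumslag [1]. Suppose that $a_i$ and $a_j$ commute whenever $|i-j|\le m$, for some $m\ge k$. This is true for $m=k$. Since $g=\tau^{-k}+\dots+\tau^k$, the relation $a^g=1$ gives
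$$a_{-k}\in\langle a_{1-k},\dots,a_k\rangle.$$
Each of the indices $1-k,\dots,k$ differs from $m+1-k$ by at most $m$. Hence $a_{m+1-k}$ commutes with $a_{-k}$. Conjugating by powers of $t$ gives the statement for $m+1$, and the claim follows.

The normal closure $U$ of $a$ in $\tilde G$ is thus a cyclic $\mathbb Z[\tau,\tau^{-1}]$-module, and $g$ annihilates it. Since $t$ commutes with $t^N$, it is also annihilated by $(\tau-1)^2f=\tau uf$. By (5.1), $|U|\le|V|$. Also $|\tilde G:U|\le N$, so $\tilde G\cong G$. Varying $N$, we obtain part (b) of the Main Theorem.

**Theorem 5.4.** *Every finite abelian $p$-group of rank $k$ is the Schur multiplier of infinitely many non-abelian metabelian finite $p$-groups that have a presentation with $2$ generators and $k+2$ relations.*

By (M5), these groups have deficiency exactly $-k$.

**Examples.** (1) For $A=(C_{p^n})^k$, the polynomials are $f=u^k$ and $g=u^k+p^n$.

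(2) For $A=C_{p^m}\oplus C_{p^n}$ with $m>n\ge1$, they are $f=u^2+p^{m-n}$ and $g=u^2+p^nu+p^{m-n}$.

## 6 Groups with $d$ generators

Let $A$ have rank $k$, and let $d\ge2$ satisfy $\binom{d-1}2<k$. If $k\le\binom d2$, the groups of Section 4 already have $d(G)=d$. We therefore assume that $k>\binom d2$.

Write $A=A_1\oplus A_2$, where $A_2$ has the $\binom d2$ smallest invariants of $A$. Carry out the construction of Section 5.1 for $A_1$, taking $\lambda$ to be the smallest invariant of $A_1$. By Lemma 2.3(ii), $\lambda$ divides $g$. Hence
$$q\ge\lambda\ge\exp(A_2).$$

Put $U=V/Z_1$. Then $|U_\tau|=q$, because $Z_1\le V_1$. By Lemma 5.2, $U^\tau=Z_2/Z_1\cong C_q$. Also $\Lambda^2U=\Lambda^2V/(Z_1\wedge V)$, so Lemma 5.3 gives
$$(\Lambda^2U)_\tau\cong D/fD\cong A_1.$$

Let $N$ be any power of $p$ divisible by $sq^2$, and put $P=G(U,0,N)=U\rtimes C_N$. With $x_1=t$ and $x_2=a$, this is a base of type $(N,q)$. By Proposition 3.1,
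$$M(P)\cong A_1\oplus C_q.$$
Since $fD\ne D$, we have $b\notin Z_1$, so $P$ is non-abelian.

Now let $G$ be a triangular extension of $P$ for $A_2$. By Proposition 3.4, $G$ is non-abelian, $d(G)=d$ and $M(G)\cong A$. As $N$ can be arbitrarily large, this completes the proof of the Main Theorem.

**Theorem 6.1.** *Let $d\ge2$, and let $A$ be a finite abelian $p$-group of rank greater than $\binom{d-1}2$. There are infinitely many non-abelian finite $p$-groups $G$ with $d(G)=d$ and $M(G)\cong A$.*

**Remark 6.2.** The Golod–Shafarevich inequality (see [5]) says that a non-trivial finite $p$-group satisfies
$$d(G)+d(M(G))=\dim H^2(G,\mathbb F_p)>d(G)^2/4.$$
A multiplier of rank $k$ thus forces $d(G)<2+2\sqrt{k+1}$. Theorem 6.1 attains every $d$ with $2\le d\le1+\sqrt{2k}$, whatever the invariants of $A$ are.

## 7 Further work

We have not determined which values of $d(G)$ occur between the two bounds in Remark 6.2, or whether the answer depends only on the rank of $A$. A finer problem is to describe all pairs $(G^{ab},M(G))$ that arise from finite $p$-groups. Proposition 3.4 supplies many such pairs, but not a classification.
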